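\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\gl}{\mathrm{gl}}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\def\d{{\partial}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Integrable hierarchies beyond curves]{Beyond curves: integrable hierarchies that do not come from cohomological field theories}
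\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every cohomological field theory defines an integrable hierarchy. We show that the converse fails, even for hierarchies that are tau-symmetric, bi-Hamiltonian, quasi-trivial, of double ramification type, and quantizable.

We attach an explicit hierarchy with these properties to every $SL_r$-invariant of cubic forms in $r\geq3$ variables. For $r\geq 18$ it is not Miura equivalent to the double ramification or Dubrovin--Zhang hierarchy of any CohFT, partial CohFT or F-CohFT. It is not a limit of linear reductions of double ramification hierarchies either. The obstruction is a universal identity that comes from the Gross--Schoen cycle and does not follow from integrability.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Preface: history and context}

\subsection{From moduli of curves to integrable systems}
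The Witten--Kontsevich theorem \cite{Wit,Kon} has two general extensions: the Dubrovin--Zhang hierarchy \cite{DZ} and Buryak's double ramification (DR) hierarchy \cite{Bur}. Both exist for every cohomological field theory (CohFT), and also for partial CohFTs and F-CohFTs, and they agree up to a Miura transformation \cite{ABLR,BS,BLS24,BSS}. Blot, Lewa\'nski and Shadrin \cite{BLS26} recently replaced the $\psi$-classes in this story by other \emph{integrable observables}. Their observables of type 1, which include all known examples, lead once more to the DR hierarchy up to a Miura transformation.

These constructions therefore produce a single class of integrable systems. We call a hierarchy \emph{geometric} if it is Miura equivalent to the DR hierarchy of an F-CohFT.

\subsection{The converse question}
A central hope in the subject is that geometric hierarchies can be recognized without mentioning curves. This is the classification programme of Dubrovin and Zhang \cite{DZ}, whose axioms are a bi-Hamiltonian structure, quasi-triviality, a tau structure, and linearization of Virasoro symmetries. In rank one the hope takes the form of the Hodge universality conjecture \cite{DLYZ}, and of the proposal of Buryak and Rossi \cite{BR25} that DR hierarchies are universal. In any rank, Buryak, Dubrovin, Gu\'er\'e and Rossi \cite{BDGR20} turned the recursion satisfied by DR Hamiltonians into a definition of classical and quantum \emph{hierarchies of DR type}. They suggested, in rank one, that the quantum ones correspond to CohFTs.

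Since the passage from CohFTs to hierarchies no longer needs semisimplicity, one can ask for the converse in the same generality. Is every hierarchy of DR type geometric? Does a second Poisson bracket or a quantization force this? We show that both answers are negative.

\subsection{Closest earlier work}
Low order deformations of non-semisimple Poisson pencils were studied in \cite{DLS}, and non-semisimple bi-Hamiltonian hierarchies of geometric origin are constructed in \cite{CMS}. Our normal form for equations extends, to arbitrary rank, the uniqueness of the standard form in \cite{DLYZ,BR25}.

The geometric input is the modified diagonal of Gross and Schoen \cite{GS}. Our results are parallel to the recent counterexamples to the completeness of Pixton's relations \cite{CKPPPS,OAI}, which show that $\oM_{g,n}$ has more relations than the formal theory predicts. The example announced in \cite{OAI} has $3\binom g3$ markings, and $\binom g3$ also occurs in Sec.~\ref{sec:eight}, so we expect the two mechanisms to be related. We use neither of these works.

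\subsection{What is not proved}
Our hierarchies are non-semisimple, triangular, and of large rank. They say nothing about the conjectures in rank one or in the semisimple case. We establish the first three Dubrovin--Zhang axioms for them, and make no claim about the fourth.

\section{Introduction}

\subsection{The DR hierarchy and its operations}
Let $V$ be a finite dimensional complex vector space with a basis $e_1=e,e_2,\dots$, and let $U=\sum U^\alpha e_\alpha$ be the dependent variable. Differential polynomials are power series in $\epsilon$ and $U^\alpha$ whose $\epsilon$-coefficients are polynomial in the $x$-derivatives of $U$. A \emph{Miura transformation} is an invertible substitution $\tilde U=W(U)+\sum_{j\geq1}\epsilon^jY_j$, with $Y_j$ of differential degree $j$. It is of the \emph{second kind} if $W(U)=U$. The flows of all our hierarchies are labelled by pairs $(\alpha,p)$, $p\geq 0$. Two hierarchies are \emph{Miura equivalent} if, for a suitable choice of bases, a Miura transformation identifies the flows with equal labels.

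An \emph{F-CohFT} is a system of $\mathfrak S_n$-equivariant maps
\[
\mathfrak{fc}_{g,n}\colon V^{\otimes n}\to V\otimes H^{\mathrm{even}}(\oM_{g,n+1},\C)
\]
with flat unit $e$, which restrict to compositions on separating boundary divisors \cite{ABLR,BLS26}. The output is attached to the marked point $0$. Every CohFT or partial CohFT defines an F-CohFT. Put
\begin{equation}\label{eq:mu}
\mu_{g,n}(v_1,\dots,v_n)=\int_{\oM_{g,n+1}}\lambda_g\DR_g\Big(-\sum_i a_i,a_1,\dots,a_n\Big)\,\mathfrak{fc}_{g,n}(v_1,\dots,v_n).
\end{equation}
This is a $V$-valued polynomial in $a_1,\dots,a_n$, homogeneous of degree $2g$. By the dilaton equation, the flow $t^{1,1}$ of the DR hierarchy is
\begin{equation}\label{eq:flux}
U_t=\d_xQ,\qquad Q=\sum_{g,n}\epsilon^{2g}\,\frac{2g-1+n}{n!}\,\mu_{g,n}(U,\dots,U),
\end{equation}
where $a_i$ acts as $\d_x$ on the $i$-th argument. Conversely, we use \eqref{eq:flux} to define symmetric operations $\mu_{g,n}$ for any flux of this shape.

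A stable rooted tree $T$ with $N$ non-root legs defines a composite operation $\mu_T$, polynomial in $a_1,\dots,a_N$. Here each edge carries the sum of the $a_i$ over the legs that it separates from the root.

A \emph{linear reduction} of \eqref{eq:flux} is obtained by restricting $Q$ to an invariant linear subspace and then passing to a linear quotient to which it descends. Limits of fluxes are taken coefficientwise. Any polynomial identity between composites $\mu_T$ is inherited by linear reductions and by limits.

\subsection{Hierarchies of DR type}
Let $\eta$ be a non-degenerate symmetric form on $V$. Write $\nabla$ for the variational gradient with respect to $\eta$. The \emph{first bracket} assigns to a local functional $\bar h$ the flow $U_t=K_1\nabla\bar h$, where $K_1=\d_x$. Let $D$ be the operator that counts the degree in $\epsilon$ plus the degree in $U$ and its derivatives.

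Following \cite{BDGR20}, a Hamiltonian $\bar H$ with flow $\sX$ is of \emph{DR type} if $\delta\bar H/\delta U^1-\frac12\eta(U,U)$ lies in the image of $\d_x^2$, and the recursion
\begin{equation}\label{eq:rec}
g_{b,-1}=\eta(b,U),\qquad \d_x(D-1)g_{b,p+1}=\sX g_{b,p}\qquad(b\in V)
\end{equation}
has a solution in differential polynomials with $\int g_{e,1}\,dx=\bar H$. In the quantum version one adds $2\hbar\d_\hbar$ to $D$ and replaces $\sX$ by $\hbar^{-1}[\,\cdot\,,\bar H]$. The classical and quantum DR hierarchies of a CohFT satisfy these recursions \cite{BR16,BDGR20}.

\subsection{A Frobenius manifold}
Fix $r\geq3$ and let
\[
A=\C[w_0,\dots,w_r]/(w_0,\dots,w_r)^4=A_0\oplus A_1\oplus A_2\oplus A_3,\qquad V=A\oplus A^*.
\]
We make $V$ a commutative algebra in which $A^*$ is the dual $A$-module and $A^*\cdot A^*=0$. The pairing $\langle\,,\rangle$ of $A^*$ with $A$ gives an invariant form $\eta$. The operator $\sq$ that equals $d/2$ on $A_d$ and $2-d/2$ on $A_d^*$ is a derivation. Thus $V$ is a Frobenius manifold of conformal dimension $2$, with cubic potential and Euler field $U-\sq U$. Its principal hierarchy and its second Hamiltonian operator \cite{Dub} are
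\begin{equation}\label{eq:principal}
\bar g^{\,0}_{b,p}=\int\frac{\eta(b,U^{p+2})}{(p+2)!}\,dx,\qquad K_2\xi=(U-\sq U)\,\xi'+U'\,(\sq-\tfrac12)\xi .
\end{equation}
Primes denote $x$-derivatives, and $\bar g^{\,0}_{b,p}$ generates the flow $U_t=bU^pU'/p!$. We write
\[
U=(u,v),\qquad u=u_0+u_1+u_2+u_3,\qquad u_d\in A_d,\quad v\in A^*.
\]
In particular $u_0=U^1$ is the coordinate along the unit.

\subsection{Invariants of cubic forms}
Let $\Delta_g$ be an $SL_r$-invariant polynomial on cubic forms in $r$ variables, of \emph{weight} $g$. This means that rescaling one variable by $t$ multiplies $\Delta_g$ by $t^g$. Its degree is then
\[
k=rg/3 .
\]
Regard $l\in A_1$ and $c\in A_3$ as forms on $\C^{r+1}$. For $l\ne0$, choose a basis $b_1,\dots,b_r$ of $\ker l$ with $\det(\,\cdot\,,b_1,\dots,b_r)=l$. Let $\Delta_g^\vee(l,c)$ be the value of $\Delta_g$ on the cubic $c(\sum s_ib_i)$. This is Clebsch's transfer principle. The result does not depend on the basis and is regular for $l\neq0$. Hence it is a polynomial, of degree $g$ in $l$ and $k$ in $c$.

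Fix a non-zero linear function $\ell$ on $A_1$ and put $f_g(l,c)=\ell(l)^{k-g+2}\Delta_g^\vee(l,c)$. Then
\begin{equation}\label{eq:f}
\deg_lf_g=k+2,\qquad \deg_cf_g=k,\qquad f_g(l,c+lq)=f_g(l,c)\quad(q\in A_2).
\end{equation}
Finally, define
\begin{equation}\label{eq:P}
y=-\frac{u_1'}{u_0''},\qquad \cc=u_3+u_2'y+\tfrac12u_1''y^2+\tfrac16u_0'''y^3,\qquad P_g=(u_0'')^g f_g(u_1,\cc).
\end{equation}
The cubic form $\cc$ is the top component of a critical value of the $A$-valued function $u(x)$. Critical values are preserved by the principal hierarchy, and this is the source of integrability below.

\subsection{Main results}
Choose $\chi\in\C$ and, for each $g\geq2$, an invariant $\Delta_g$ of weight $g$, possibly zero. Set
\begin{equation}\label{eq:H}
\bar H=\int\Big(\tfrac12\langle v,u^2\rangle-\frac{\chi\epsilon^2}{24}(u_0')^2+\sum_{g\geq2}\epsilon^{2g}P_g\Big)dx .
\end{equation}

\begin{theorem}\label{thm:1}
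Each $P_g$ is a differential polynomial, and $\bar H$ is the Hamiltonian $\bar g_{e,1}$ of an integrable hierarchy $\{\bar g_{b,p}\}$ that deforms the principal hierarchy of $V$. It has the following properties.
\begin{enumerate}
\item It is Hamiltonian with respect to $K_1$, tau-symmetric, and of DR type.
\item It is quasi-trivial. It is bi-Hamiltonian, with a polynomial deformation of the pencil $(K_1,K_2)$.
\item If $\chi=\dim V$, it is the classical limit of a quantum integrable hierarchy of DR type.
\item Different data $(\chi,\Delta_2,\Delta_3,\dots)$ give Miura inequivalent hierarchies.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:2}
Let $r\geq18$, and suppose that some $\Delta_g$ is non-zero.
\begin{enumerate}
\item The hierarchy of Theorem~\ref{thm:1} is not geometric. In particular, it is not Miura equivalent to the Dubrovin--Zhang hierarchy, or to the hierarchy built from any integrable observables of type 1, of any CohFT, partial CohFT or F-CohFT.
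\item Its flux \eqref{eq:flux} is not a limit of linear reductions of DR fluxes of F-CohFTs, of any ranks.
\end{enumerate}
\end{theorem}

Non-zero invariants exist for every $r$; the discriminant is one. Theorem~\ref{thm:2} rests on a new identity, valid for all F-CohFTs. We introduce two kinds of trees to state it.

\begin{definition}
A stable rooted tree is \emph{negligible} if it has at least two vertices of positive genus, or a vertex of genus $0$ with at least three inputs.
\end{definition}

Fix $g\geq2$, $n\geq0$ and $m=6g-3$. Label $n+4m$ inputs by $1,\dots,n$ and by the pairs $(j,s)$ with $1\leq j\leq m$, $1\leq s\leq4$. For $S\subseteq\{1,\dots,m\}\times\{1,2,3\}$, let $T_S$ be the tree of the following composite:
\begin{itemize}
\item multiply each input $(j,4)$ by those inputs $(j,s)$, $s\leq 3$, that are not in $S$;
\item apply $\mu_{g,n+m}$ to the inputs $1,\dots,n$ and to these $m$ products;
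\item multiply the result by the inputs in $S$.
\end{itemize}
All multiplications use the associative product $\mu_{0,2}$, so their order is immaterial.

\begin{theorem}[Gross--Schoen identity]\label{thm:3}
There are polynomials $q\neq0$ and $q_T$ in the variables $a$, with rational coefficients, such that every F-CohFT satisfies
\begin{equation}\label{eq:GS}
q\sum_S(-1)^{|S|}\mu_{T_S}=\sum_{T\ \mathrm{negligible}}q_T\,\mu_T .
\end{equation}
\end{theorem}

For the Hamiltonians \eqref{eq:H}, this identity bounds the degree of $P_g$ in $u_3$ by $6g-3$. Integrability allows the degree $rg/3$.

\subsection{Organization of the paper}
Sec.~\ref{sec:normal} gives a normal form that reduces Miura equivalence to equality and implies the recursion \eqref{eq:rec}. Theorem~\ref{thm:1} is proved in Sec.~\ref{sec:construction}. Theorems~\ref{thm:3} and~\ref{thm:2} are proved in Sec.~\ref{sec:GS}. Examples are collected in Sec.~\ref{sec:examples}.

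\section{Normal equations}\label{sec:normal}

\subsection{Three vector fields}
We identify an evolutionary vector field with its value on $U$, and allow polynomial dependence on $x$. Consider
\[
\sE=xe,\qquad \sX_0=UU',\qquad \sH=[\sE,\sX_0]=U+xU'.
\]
On expressions without explicit $x$ we have $\sE=x\d_0+\d_1$, where $\d_0=\d/\d u_0$ and $\d_1=\d/\d u_0'$. If such a vector field $Y$ has degree $n$ in the fields and differential degree $j$, then $[\sH,Y]=(n+j-1)Y$.

\begin{definition}
An equation $\sX=\sX_0+O(\epsilon)$ is \emph{normal} if $[\sE,\sX-\sX_0]=0$.
\end{definition}

\begin{lemma}\label{lem:DRnormal}
If the flow \eqref{eq:flux} of an F-CohFT has leading term $\sX_0$, then it is normal.
\end{lemma}

\begin{proof}
The push-forward of $\lambda_g\DR_g$ that forgets a point of multiplicity $b$ is divisible by $b^2$ \cite[Lemma~5.1]{BDGR18}. By the flat unit axiom, for $g\geq1$ the operation $\mu_{g,n}$ with last argument $e$ is therefore divisible by $a_n^2$. For $n=1$ this holds because $\mu_{g,1}$ is a multiple of $a_1^{2g}$. So the terms of positive genus in $Q$ involve neither $u_0$ nor $u_0'$, and $\sE$ commutes with $\d_x$.
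\end{proof}

\begin{lemma}\label{lem:sl2}
Let $Y$ be a vector field without explicit $x$, of differential degree $j\geq1$, with $[\sE,[\sX_0,Y]]=0$. If $j\geq2$, then $Y=0$. If $j=1$, then $Y$ is a possibly infinite linear combination of the fields $bU^pU'$.
\end{lemma}

\begin{proof}
We may assume that $Y\ne0$ is homogeneous in the fields. The hypothesis says that both $\d_0$ and $\d_1$ kill $[\sX_0,Y]$. The commutator $[\d_0,\sX_0]$ is the translation flow, so $\d_0$ commutes with $\ad\sX_0$ on fields without explicit $x$. Let $p$ be maximal with $Z=\d_0^pY\neq0$. Then $Z$ also satisfies the hypothesis, and $\d_0Z=0$.

Let $n\geq1$ be the degree of $Z$ in the fields, and let $i$ be maximal with $\d_1^iZ\neq0$. Then $i\leq\min(n,j)$. On the kernel of $\d_0$ we have $\ad\sE=\d_1$, so
\[
0=(\ad\sE)^{i+1}[\sX_0,Z]=\sum_{l=0}^i(n+j-1-2l)\,\d_1^iZ=(i+1)(n+j-1-i)\,\d_1^iZ .
\]
Since $n+j-1-i\geq\max(n,j)-1$, this forces $n=j=1$.

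In that case $Z=MU'$ for a constant matrix $M$, and $\d_1[\sX_0,Z]=MU'-U'\cdot Me$. Hence $M$ is multiplication by $b=Me$. Subtracting $bU^pU'/p!$, which commutes with $\sX_0$, lowers $p$. We conclude by induction on $p$.
\end{proof}

\subsection{Uniqueness of the normal form}
In the next two statements, $\mathcal H$ is an integrable hierarchy that deforms the principal hierarchy of $V$. We assume that its flow $(b,p)$ has order at least $p$ in the fields, and that its flow $\sX$ with label $(e,1)$ is normal.

\begin{proposition}\label{prop:rigid}
Suppose that $\mathcal H$ is Miura equivalent to the DR hierarchy of an F-CohFT, or to another hierarchy satisfying the same assumptions. Then their flows $t^{1,1}$ are equal.
\end{proposition}

\begin{proof}
View the dispersionless limits of the flows $t^{\alpha,0}$ as $(1,1)$-tensors $C_\alpha$. They are pointwise linearly independent, because $C_\alpha e=e_\alpha$. The tensor of the flow $t^{1,1}$ is $\sum U^\alpha C_\alpha$. For an F-CohFT this holds because the fluxes in question are $\d F/\d U^\alpha$ and $(\sum U^\alpha\d/\d U^\alpha-1)F$, where $F=\sum\mu_{0,n}(U,\dots,U)/n!$. So the flows determine the coordinates $U^\alpha$, and the Miura transformation is of the second kind. By Lemma~\ref{lem:DRnormal}, both flows $t^{1,1}$ are normal.

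Let $\epsilon^jY_j$ be the first non-trivial term of the transformation. The difference of the two flows is $\pm\epsilon^j[\sX_0,Y_j]+O(\epsilon^{j+1})$, so Lemma~\ref{lem:sl2} applies to $Y_j$. If $j=1$, then $Y_1$ is the dispersionless limit of a convergent combination $\hat Y$ of flows of $\mathcal H$. The Miura transformation $\exp(-\epsilon\hat Y)$ preserves $\mathcal H$, and composing with it removes $Y_1$. The case $j\geq2$ is impossible by Lemma~\ref{lem:sl2}. So the modified transformation is the identity.
\end{proof}

\subsection{The recursion}

\begin{proposition}\label{prop:rec}
Suppose in addition that $\mathcal H$ is generated through $K_1$ by commuting Hamiltonians $\bar g_{b,p}=\bar g^{\,0}_{b,p}+O(\epsilon)$. Then \eqref{eq:rec} is solvable, and $\int g_{b,p}\,dx=\bar g_{b,p}$.
\end{proposition}

\begin{proof}
We omit $b$ and put $g_{-2}=\eta(b,e)$. Normality gives $[\sE,\sX]=\sH$. On our densities the number of derivatives equals the power of $\epsilon$, so $\sH=D+x\d_x$ on them. We prove by induction that $g_p$ exists, that $\int g_p\,dx$ is conserved by $\sX$, and that $\sE g_p=xg_{p-1}$ up to terms independent of the fields. This is clear for $p=-1$.

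Assume it for $p$. The recursion and the formula for $\sE g_p$ give
\begin{equation}\label{eq:EX}
\sE\sX g_p=\sH g_p+x\sX g_{p-1}=\d_x(xDg_p).
\end{equation}
Since $\sX g_p$ is a total derivative, and all its terms have $D$-degree at least $2$, the density $g_{p+1}$ exists. Apply $\sE$ to its defining equation and use $\sE(D-1)=D\sE$. This gives $\d_xD(\sE g_{p+1}-xg_p)=0$, which is the required formula for $\sE g_{p+1}$. In particular \eqref{eq:EX} holds with $p+1$ in place of $p$.

It follows that $\bar Y=\int g_{p+1}\,dx-\bar g_{p+1}$ satisfies $\sE\sX\bar Y=0$. At $\epsilon=0$ the recursion is solved by the densities in \eqref{eq:principal}, so $\bar Y=O(\epsilon)$. Let $\epsilon^j\bar Y_j$ be its first non-zero term. Both $\sE$ and $\sX_0$ preserve the first bracket. Hence Lemma~\ref{lem:sl2} applies to the vector field $K_1\nabla\bar Y_j$, of differential degree $j+1\geq2$, and gives $\bar Y_j=0$. Thus $\bar Y=0$, and $\int g_{p+1}\,dx=\bar g_{p+1}$ is conserved.
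\end{proof}

\section{From invariants of cubic forms to integrable systems}\label{sec:construction}

Let $\mathcal P$ be the ring of polynomials in the components of $u$ and their derivatives, and let $\mathcal P^\circ=\mathcal P[1/u_0']$. We identify local functionals that have the same variational derivatives.

\subsection{Polynomiality}

\begin{lemma}\label{lem:poly}
$P_g$ belongs to $\mathcal P$ and has differential degree $2g$. It involves neither $u_0$ nor $u_0'$, and no derivative of $u_3$. If $\Delta_g\neq0$, its degree in $u_3$ is $k=rg/3$.
\end{lemma}

\begin{proof}
Put $t=1/u_0''$. We must show that $\Delta_g^\vee(u_1,\cc)$ has degree at most $g$ in $t$. In the definition of $\Delta_g^\vee$, choose the basis of $\ker u_1$ so that the linear form $u_1'$ restricts to a multiple of $s_1$. By \eqref{eq:P}, the coefficient in $\cc$ of a monomial of degree $i$ in $s_1$ then has degree at most $i$ in $t$. Every monomial of $\Delta_g$ has weight exactly $g$ in $s_1$, which proves the bound.

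The other claims follow from \eqref{eq:P}, since $\cc$ has differential degree $0$ and equals $u_3$ when $u_1'=0$.
\end{proof}

\subsection{Residues and critical values}
Call a holomorphic germ $u(x)$ with values in $A$ a \emph{Morse germ} at $x_0$ if $u_0'(x_0)=0$ and $\sigma=u_0''(x_0)\neq0$. For $F\in\mathcal P^\circ$, let $\Res F$ be the residue of $F\,dx$ at $x_0$, regarded as a function on Morse germs. It vanishes on total derivatives. Being a contour integral, it commutes with variations of the germ.

\begin{lemma}\label{lem:res}
Let $\beta\in A^*\otimes\mathcal P^\circ$. Suppose that $\Res\langle\beta,\xi\rangle=0$ for all Morse germs $u$ and all $A$-valued germs $\xi$. Then $\beta\in A^*\otimes\mathcal P$.

Consequently, if $F\in\mathcal P^\circ$ is homogeneous of positive degree in $u$ and $\Res F=0$, then $\int F\,dx$ has a density in $\mathcal P$.
\end{lemma}

\begin{proof}
Suppose that $\beta$ has a pole of order $j\geq1$ along $u_0'=0$. On a generic Morse germ it then has a pole of order $j$ at $x_0$. A germ $\xi=(x-x_0)^{j-1}a$ with suitable $a\in A$ gives a non-zero residue.

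For the second claim, $\Res\langle\delta F/\delta u,\xi\rangle$ is the variation of $\Res F$ along $\xi$, so it vanishes. Thus $\delta F/\delta u$ is polynomial. By Euler's formula, $\langle\delta F/\delta u,u\rangle/\deg F$ is a density of $\int F\,dx$.
\end{proof}

For a Morse germ, $u''(x_0)$ is invertible in $A$. So there is a unique $x_*\in A$ with $x_*-x_0$ nilpotent and $u'(x_*)=0$. Let $c=u(x_*)=c_0+c_1+c_2+c_3$ be the critical value. The linear component of $x_*-x_0$ is $y$. In the Taylor expansion of $c_3$, the quadratic component of $x_*-x_0$ is multiplied by $u_1'+u_0''y=0$. Therefore, at $x_0$,
\begin{equation}\label{eq:crit}
c_0=u_0,\qquad c_1=u_1,\qquad c_3=\cc .
\end{equation}
A variation $\delta u=Y$ of the germ, with degree zero component $Y_0$, gives
\begin{equation}\label{eq:var}
\delta c=Y(x_*),\qquad \delta\sigma=\Big(Y_0''-\frac{u_0'''}{u_0''}\,Y_0'\Big)(x_0).
\end{equation}

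Define $G=\sum_{g\geq1}\epsilon^{2g}G_g$, where
\begin{equation}\label{eq:G}
G_1=\frac{\chi}{24}\,\frac{u_0u_0''}{u_0'},\qquad G_g=\frac{P_g}{(3g+2k)\,u_0'}\quad(g\geq2).
\end{equation}
By \eqref{eq:crit}, $\Res G_1$ is a constant multiple of $c_0$. For $g\geq2$, $\Res G_g$ is a constant multiple of
\[
I_g=\sigma^{g-1}f_g(c_1,c_3).
\]

\subsection{The Hamiltonians}
Put $\bar G=\int G\,dx$ and $\gamma=\delta\bar G/\delta u$. Write the principal hierarchy in variables $(u,v^\circ)$, and substitute
\begin{equation}\label{eq:quasi}
v=v^\circ+\d_x\gamma .
\end{equation}
This is the time-one map of the Hamiltonian vector field $K_1\nabla\bar G$, so it preserves the first bracket. Hence the transformed Hamiltonians $\bar g_{b,p}$ commute.

For $b\in A^*$ the functional $\bar g^{\,0}_{b,p}$ depends only on $u$, and is unchanged. For $b=a\in A$ we have $\bar g^{\,0}_{a,p}=\int\langle v^\circ,au^{p+1}\rangle\,dx/(p+1)!$. Integration by parts gives
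\begin{equation}\label{eq:gap}
\bar g_{a,p}=\int\Big(\frac{\langle v,au^{p+1}\rangle}{(p+1)!}+X_{a,p}G\Big)dx,\qquad X_{a,p}u=\frac{au^pu'}{p!}.
\end{equation}

\begin{lemma}\label{lem:ham}
The functionals \eqref{eq:gap} have polynomial densities, and $\bar g_{e,1}=\bar H$.
\end{lemma}

\begin{proof}
For $Y=au^pu'/p!$, both variations in \eqref{eq:var} vanish. So $\Res X_{a,p}G_g=0$, and Lemma~\ref{lem:res} gives the first claim.

For the second, consider the derivation $\mathcal L=X_{e,1}-u_0\d_x$, and write $s=u_0'$. Taking homogeneous components of the derivatives of $uu'$, we find
\begin{align*}
\mathcal Ls&=s^2, & \mathcal Lu_0''&=3su_0'', & \mathcal Lu_0'''&=4su_0'''+3(u_0'')^2,\\
\mathcal Lu_1&=su_1, & \mathcal Ly&=-sy-u_1, & \mathcal Lu_1''&=3su_1''+3u_0''u_1'+u_0'''u_1,
\end{align*}
and
\[
\mathcal Lu_2'=2su_2'+(u_1')^2+u_1u_1''+u_0''u_2,\qquad \mathcal Lu_3=su_3+u_1'u_2+u_1u_2'.
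\]
Substitute these into \eqref{eq:P}, using $u_1'=-u_0''y$. All terms without $s$ cancel, and $\mathcal L\cc=s\cc$. By \eqref{eq:f}, $\mathcal LP_g=(3g+2k+2)sP_g$. Therefore
\[
\int X_{e,1}\frac{P_g}{s}\,dx=\int\Big(u_0\d_x\frac{P_g}{s}+(3g+2k+1)P_g\Big)dx=(3g+2k)\int P_g\,dx .
\]
Similarly $\mathcal Lu_0=0$ gives $\mathcal LG_1=2sG_1$, so $\int X_{e,1}G_1\,dx=\frac{\chi}{24}\int u_0u_0''\,dx$.
\end{proof}

The flow of $\bar H$ has the flux
\begin{equation}\label{eq:ourflux}
Q=\frac{U^2}{2}+\frac{\chi\epsilon^2}{12}\,u_0''\,e^*+\sum_{g\geq2}\epsilon^{2g}\,\frac{\delta P_g}{\delta u},
\end{equation}
where $e^*\in A_0^*$ is dual to the unit. By Lemma~\ref{lem:poly}, its dispersive terms involve neither $u_0$ nor $u_0'$. So this flow is normal, and $\delta\bar H/\delta u_0-\frac12\eta(U,U)$ lies in the image of $\d_x^2$. Proposition~\ref{prop:rec} now shows that $\bar H$ is of DR type.

The variable $u_0$ does not occur undifferentiated in $\gamma$. Indeed, it is absent from $G_g$ for $g\geq2$, and $u_0''/u_0'$ has zero variational derivative. So \eqref{eq:quasi} commutes with $\d_0$, and the string equation $\d_0\bar g_{b,p}=\bar g_{b,p-1}$ is inherited from the principal hierarchy. Also $\bar g_{e,0}=\frac12\int\eta(U,U)\,dx$. By \cite[Prop.~3.1]{BDGR18}, the densities $\delta\bar g_{b,p+1}/\delta u_0$ form a tau structure. This proves Theorem~\ref{thm:1}(1).

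\subsection{The second bracket}
The hierarchy is quasi-trivial by \eqref{eq:quasi}. This substitution also carries $K_2$ to a Hamiltonian operator compatible with $K_1$, and preserves the bi-Hamiltonian recursion. It remains to show that the new operator is polynomial.

For $K_2$, the components of $u$ commute with each other, their brackets with $v^\circ$ depend only on $u$, and the brackets of $v^\circ$ with itself are linear in $v^\circ$. So the transformed bivector is affine in $\gamma$. In terms of the Schouten bracket it equals $K_2\pm[K_2,[K_1,\bar G]]$. By compatibility, $[K_2,[K_1,\bar G]]=-[K_1,[K_2,\bar G]]$. Since $[K_1,[K_1,\cdot\,]]=0$, the next lemma completes the proof of Theorem~\ref{thm:1}(2).

\begin{lemma}
Let $\tilde G=\frac12\epsilon^2u_0G_1+\sum_{g\geq2}\epsilon^{2g}u_0G_g$. Then the vector field $K_2\nabla\bar G-K_1\nabla\int\tilde G\,dx$ is polynomial.
\end{lemma}

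\begin{proof}
This vector field has the form $(0,\beta)$ with $\beta\in A^*\otimes\mathcal P^\circ[[\epsilon]]$. For an $A$-valued germ $\xi$, consider the variations
\[
X^1u=\xi',\qquad X^2u=(u-\sq u)\xi'+u'(\sq-\tfrac12)\xi .
\]
They are the $A$-components of $K_1\xi$ and $K_2\xi$. By skew-symmetry of $K_1$ and $K_2$,
\[
\Res\langle\beta,\xi\rangle=X^1\Res\tilde G-X^2\Res G .
\]
By Lemma~\ref{lem:res}, it suffices to prove
\begin{equation}\label{eq:need}
X^2c_0=X^1(c_0^2/2),\qquad X^2I_g=X^1(c_0I_g).
\end{equation}

Put $\theta=\xi'(x_*)=\theta_0+\theta_1+\theta_2+\theta_3$. Since $\sq$ is a derivation and $u'(x_*)=0$, we have $(\sq u)(x_*)=\sq c$. So \eqref{eq:var} gives
\[
X^1c=\theta,\qquad X^2c=(c-\sq c)\theta=(c_0+\tfrac12c_1-\tfrac12c_3)\theta .
\]
The first equality in \eqref{eq:need} follows. For the second, let $Y=X^2-c_0X^1$. Then
\[
Yc_1=\tfrac12\theta_0c_1,\qquad Yc_3=-\tfrac12\theta_0c_3+\tfrac12\theta_2c_1,
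\]
so $Yf_g=\theta_0f_g$ by \eqref{eq:f}. The degree zero component of $Yu$ is $Y_0=(u_0-c_0)\xi_0'-\frac12u_0'\xi_0$. At $x_0$ it satisfies $Y_0'=-\frac12u_0''\xi_0$ and $Y_0''=-\frac12u_0'''\xi_0$. Hence $Y\sigma=0$ by \eqref{eq:var}. Thus $YI_g=\theta_0I_g=(X^1c_0)I_g$, as required.
\end{proof}

\subsection{Quantization and inequivalence}\label{sec:quant}
Consider the topological field theory of the Frobenius algebra $V$. Its handle element is $(\dim V)\,e^*$, and has square zero. So this CohFT vanishes in genus at least $2$, and in genus $1$ it sees only the unit components of its arguments. Its quantum DR densities $G^{\mathrm{top}}_{b,p}$ are therefore the dispersionless densities plus expressions in $u$ alone. Since $\int_{\oM_{1,2}}\lambda_1\DR_1(-a,a)=a^2/24$, its classical flux is \eqref{eq:ourflux} with $\chi=\dim V$ and all $\Delta_g=0$.

Let $\kappa_{b,p}$ be the dispersive parts of the densities \eqref{eq:rec} for the data $(0,\Delta_2,\Delta_3,\dots)$. They depend only on $u$. In the quantum commutator of \cite{BR16}, each contraction pairs a component of $u$ with a component of $v$. So the commutator of an expression in $u$ with an expression of degree at most one in $v$ is exactly $\hbar$ times their Poisson bracket.

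For the densities $G^{\mathrm{top}}_{b,p}+\kappa_{b,p}$, the quantum recursion is thus the sum of two valid equations. One is the quantum recursion for $G^{\mathrm{top}}_{b,p}$, and the other is the dispersive part of \eqref{eq:rec}. The commutation relations of the Hamiltonians split in the same way. The classical limit has Hamiltonian \eqref{eq:H} with $\chi=\dim V$. This proves Theorem~\ref{thm:1}(3).

Finally, for $z\in A_3$ Lemma~\ref{lem:poly} gives
\begin{equation}\label{eq:top}
\langle\delta P_g/\delta u,z\rangle=\d_zP_g,
\end{equation}
where $\d_z$ is the derivative with respect to $u_3$ in the direction $z$. Setting $u_1'=0$, we see that the flux \eqref{eq:ourflux} determines $\chi$ and all $\Delta_g$. So Theorem~\ref{thm:1}(4) follows from Proposition~\ref{prop:rigid}. \qed

\section{The Gross--Schoen identity}\label{sec:GS}

Fix $g\geq2$. We work on $\oM_{g,N+1}$, with root $0$ and $N$ further markings that carry independent variables $a_i$. The coefficient field is $\Q(a)$. We abbreviate $\lambda_g\DR_g(-\sum a_i,a_1,\dots,a_N)$ to $\lambda_g\DR_g$.

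\subsection{DR trees}
For a stable rooted tree $T$, let $\DR_T$ be the push-forward of the product of the classes $\lambda_{g(v)}\DR_{g(v)}$ over its vertices. By the factorization axiom, the integral of an F-CohFT against $\DR_T$ is $\mu_T$. If some edge separates no leg from the root, then $\DR_T=0$, because $\DR_h(0)=\pm\lambda_h$ and $\lambda_h^2=0$ for $h\geq1$. Otherwise every half-edge carries a non-zero linear form in $a$.

We use two facts from \cite{BSSZ}. First, $\lambda_g\DR_g$ restricts on a separating boundary divisor to the product of the analogous classes. Second, multiplying \cite[Thm.~4]{BSSZ} by $\lambda_h$ gives, for $b_1+\dots+b_n=0$,
\begin{multline}\label{eq:BSSZ}
(2h-2+n)\,b_s\psi_s\,\lambda_h\DR_h(b_1,\dots,b_n)=\sum(2h_2-1+|J|)\,b_I\\
\times\gl_*\Big(\lambda_{h_1}\DR_{h_1}\big((b_i)_{i\in I},-b_I\big)\otimes\lambda_{h_2}\DR_{h_2}\big((b_j)_{j\in J},b_I\big)\Big).
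\end{multline}
The sum is over stable splittings $h=h_1+h_2$, $I\sqcup J=\{1,\dots,n\}$ with $s\in I$, and $b_I=\sum_{i\in I}b_i$.

Call a linear combination of $\psi$-classes and separating boundary divisors a \emph{tree divisor}. Its restriction to the stratum of a tree is a sum of tree divisors on the vertices. The two facts therefore give the following.

\begin{lemma}\label{lem:trees}
The product of $\DR_T$ with a polynomial in tree divisors is a $\Q(a)$-linear combination of classes $\DR_{T'}$, where $T'$ is obtained from $T$ by splitting vertices.
\end{lemma}

Let $\mathcal N$ be the $\Q(a)$-span of the classes $\DR_T$ with $T$ negligible. Let $D_{h,I}$ be the divisor of curves with a separating node that cuts off genus $h$ and the markings $I$. By Lemma~\ref{lem:trees}, for any polynomial $\alpha$ in tree divisors,
\begin{equation}\label{eq:positive}
\lambda_g\DR_g\cdot D_{h,I}\cdot\alpha\in\mathcal N\qquad(0<h<g).
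\end{equation}

Put $\delta_{ij}=\sum_{I\ni i,j}D_{0,I}$. This is the pull-back of $D_{0,\{i,j\}}$ under the map that forgets all other markings. Let
\[
\gl_I\colon\oM_{0,|I|+1}\times\oM_{g,N+2-|I|}\to\oM_{g,N+1}
\]
parametrize $D_{0,I}$. The class $\gl_I^*\delta_{ij}$ is then pulled back from a tree divisor on the factor of genus $g$. If $i$ and $j$ are not both in $I$, this tree divisor is again $\delta_{ij}$, with an index from $I$ replaced by the node.

\begin{lemma}\label{lem:diag}
Let $\alpha$ be a monomial in the classes $\delta$. Then, modulo $\mathcal N$,
\[
\lambda_g\DR_g\cdot\delta_{ij}\,\alpha\equiv\gl_{\{i,j\}*}\big(\lambda_g\DR_g\cdot\gl_{\{i,j\}}^*\alpha\big).
\]
\end{lemma}

\begin{proof}
The left hand side is the sum over $I\ni i,j$ of the classes $\gl_{I*}(1\otimes\lambda_g\DR_g\cdot\alpha_I)$, where $\alpha_I$ is a polynomial in tree divisors. Expand the factor of genus $g$ by Lemma~\ref{lem:trees}. If $|I|\geq3$, every resulting tree has a vertex of genus $0$ with at least three inputs.
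\end{proof}

\subsection{Vanishing of a product of modified diagonals}
Now take $N=n+4m$ with $m=6g-3$, and label the markings as in Theorem~\ref{thm:3}.

\begin{proposition}\label{prop:vanish}
There are linear combinations $R_{j,s}$ of the divisors $D_{h,I}$ with $0<h<g$ such that, in $H^\bullet(\oM_{g,N+1},\Q)$,
\begin{equation}\label{eq:vanish}
\lambda_g\prod_{j=1}^m\prod_{s=1}^3\big(\delta_{(j,s),(j,4)}-\delta_{(j,s),0}+R_{j,s}\big)=0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $B=\M^{\ct}_{g,1}$ be the moduli space of one-pointed curves of compact type. Let $\mathcal C\to B$ be the universal curve, with section $o$, and let $\mathcal J\to B$ be its Jacobian. The Abel--Jacobi map $x\mapsto[x-o]$ extends to a morphism $\mathcal C\to\mathcal J$ \cite{Hain}. Pull back the Poincar\'e class to get $p\in H^2(\mathcal C\times_B\mathcal C)$. On every fibre $C\times C$, the class $p$ lies in $H^1(C)\otimes H^1(C)$.

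Over smooth curves, the seesaw principle identifies $p$, with a suitable sign, with $\mathrm{diag}-o_1-o_2-\psi$. Put $\varepsilon=p+o_2+\psi$. This class has two properties:
\begin{itemize}
\item over smooth curves it equals $\mathrm{diag}-o_1$;
\item on every fibre it lies in $H^\bullet(C)\otimes H^{>0}(C)$.
\end{itemize}

On the $N$-th fibre power $\mathcal C^N$, let $\varepsilon_{j,s}$ be the pull-back of $\varepsilon$ from the factors $(j,s)$ and $(j,4)$, in this order. Put $\Gamma_j=\varepsilon_{j,1}\varepsilon_{j,2}\varepsilon_{j,3}$. Over smooth curves, its push-forward along the factor $(j,4)$ is the Gross--Schoen cycle. A product of three classes of positive degree on a curve is zero. Applied to the factor $(j,4)$, this shows that $\Gamma_j$ vanishes on every fibre of the proper map $\mathcal C^N\to B$.

Hence $\Gamma_j$ lies in the first step $L^1$ of the Leray filtration. This filtration is multiplicative. Moreover $L^m=0$, because $m$ exceeds $\dim_{\mathbb R}B=6g-4$. So $\Gamma_1\cdots\Gamma_m=0$.

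Pull this relation back to $\M^{\ct}_{g,N+1}$. On the locus of curves with rational tails, $\varepsilon_{j,s}$ becomes $\delta_{(j,s),(j,4)}-\delta_{(j,s),0}$. The complement of this locus is the union of the divisors $D_{h,I}$ with $0<h<g$, so the two classes differ by a combination $R_{j,s}$ of them. Thus the product in \eqref{eq:vanish}, without $\lambda_g$, vanishes on $\M^{\ct}_{g,N+1}$. By Deligne's theory of weights, it is then a push-forward from $\oM_{g-1,N+3}$. The pull-back of $\lambda_g$ to that space is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:3}}
Multiply \eqref{eq:vanish} by $\DR_g$ and expand. The terms that contain some $R_{j,s}$ lie in $\mathcal N$ by \eqref{eq:positive}. The others are indexed by the sets $S$, and equal
\[
(-1)^{|S|}\,\lambda_g\DR_g\prod_{(j,s)\in S}\delta_{(j,s),0}\prod_{(j,s)\notin S,\ s\leq3}\delta_{(j,s),(j,4)} .
\]
Each marking $(j,s)$ with $s\leq3$ occurs in exactly one factor. We may therefore apply Lemma~\ref{lem:diag} to the factors one at a time. Each step attaches a trivalent vertex of genus $0$ and leaves a product of the same form. The multiplicities at the new vertex of genus $g$ are again independent variables, and attaching a vertex preserves negligibility. So the term is congruent to $(-1)^{|S|}\DR_{T_S}$ modulo $\mathcal N$. We obtain
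\[
\sum_S(-1)^{|S|}\DR_{T_S}\in\mathcal N .
\]
Clearing denominators and integrating against an F-CohFT gives \eqref{eq:GS}. \qed

\subsection{Proof of Theorem~\ref{thm:2}}
If the hierarchy were geometric, then by Proposition~\ref{prop:rigid} its flux \eqref{eq:ourflux} would be the DR flux of an F-CohFT. In that case, and also if it were a limit of linear reductions of DR fluxes, its operations would satisfy \eqref{eq:GS}. We show that they do not.

For the flux \eqref{eq:ourflux}, $\mu_{0,2}$ is the product of $V$, and $\mu_{0,n}=0$ for $n\geq3$. Each operation of positive genus takes values in $A^*$, and vanishes if one of its arguments lies in $A^*$. Since $A^*$ is an ideal of square zero, a composite with two vertices of positive genus is zero. So $\mu_T=0$ for every negligible $T$. As $q\neq0$, the identity \eqref{eq:GS} becomes
\[
\sum_S(-1)^{|S|}\mu_{T_S}=0 .
\]

Fix $g$ with $\Delta_g\neq0$, and set all variables $a_{(j,s)}$ to zero. Insert the unit at each $(j,4)$, and elements of $A_1$ at each $(j,s)$ with $s\leq3$. Pair the output with $z\in A_3$. If $S\neq\emptyset$, the output is a multiple of an element of $A_1$, and the pairing vanishes because $A_1A_3=0$. Only $S=\emptyset$ remains. Triple products of elements of $A_1$ span $A_3$, so
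\[
\big\langle\mu_{g,n+m}(v_1,\dots,v_n,z_1,\dots,z_m),z\big\rangle\Big|_{a_{n+1}=\dots=a_{n+m}=0}=0
\]
for all $n$, all $v_i\in V$, and all $z,z_1,\dots,z_m\in A_3$.

By \eqref{eq:flux} and \eqref{eq:top}, this says that $\d_{z_1}\cdots\d_{z_m}\d_zP_g=0$. Hence $P_g$ has degree at most $m=6g-3$ in $u_3$. By Lemma~\ref{lem:poly}, that degree is $rg/3\geq6g$, a contradiction.

The statement about Dubrovin--Zhang hierarchies and integrable observables follows, because these hierarchies are geometric \cite[Thms.~1 and 3]{BLS26}. \qed

\section{Examples}\label{sec:examples}

\subsection{The discriminant}
The discriminant of cubic forms in $r$ variables has degree $r\,2^{r-1}$ and weight $3\cdot2^{r-1}$. Its powers provide non-zero invariants of arbitrarily large weight. For $r=18$ we have $\dim V=2\binom{22}{3}=3080$. Take $\chi=\dim V$ and compare with Sec.~\ref{sec:quant}. Theorems~\ref{thm:1} and~\ref{thm:2} give the following.

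\begin{corollary}
There is a Frobenius manifold of dimension $3080$ with an infinite dimensional family of pairwise inequivalent deformations of its principal hierarchy, all of them tau-symmetric, bi-Hamiltonian, quasi-trivial, of DR type and quantizable. Exactly one member of the family is geometric. For every $j$, the family contains non-geometric members that agree with the geometric one modulo $\epsilon^j$.
\end{corollary}

So these properties, together with conditions on finitely many orders in $\epsilon$, cannot characterize geometric hierarchies. The quantizations of the non-geometric members are quantum hierarchies of DR type that are not the quantum DR hierarchy of any CohFT, since their classical limits are not geometric.

\subsection{An example at order \texorpdfstring{$\epsilon^{16}$}{16}}\label{sec:eight}
Let $g\geq4$, $r=\binom{g-1}2$ and $k=\binom g3$, so that $3k=rg$. The multiplicity of a Schur functor $S_\lambda$ in $\mathrm{Sym}^k\mathrm{Sym}^3$ equals the multiplicity of its transpose in $\Lambda^k\Lambda^3$ \cite[Ch.~I, \S8, Ex.~1]{Mac}. Now $\Lambda^k\Lambda^3\C^g$ is the $r$-th power of the determinant. Hence cubic forms in $r$ variables have a non-zero invariant of degree $k$ and weight $g$, unique up to a scalar.

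For $g=8$ we get $r=21$ and $k=56$, while the Gross--Schoen identity allows degree at most $45$. This gives a non-geometric hierarchy of rank $4600$, whose Hamiltonian \eqref{eq:H} is a polynomial of degree $16$ in $\epsilon$.

\subsection{Fewer variables}
We do not expect the bound $r\geq18$ to be optimal. For $3\leq r\leq17$, Theorem~\ref{thm:1} still produces integrable hierarchies, and we do not know which of them are geometric. The first cases come from the Aronhold invariants of plane cubics, with $r=3$ and $g=4$ or $6$.

\end{document}
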